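\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\cU{\mathcal U}
\def\tO{\widetilde O}
\def\one{\mathbf 1}
\DeclareMathOperator{\room}{room}
\DeclareMathOperator{\Room}{Room}

\title{Orthogonal edge colourings and orthogonal 1-factorisations of large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two proper edge colourings are \emph{orthogonal} if no two edges share a colour in both. We prove an orthogonal form of Vizing's theorem: for every $r$ and all large $n$, every graph with at most $n^2$ edges and maximum degree less than $n$ has $r$ mutually orthogonal proper edge colourings with $n$ colours. Neither bound can be relaxed. This determines the orthogonal chromatic index, introduced by Archdeacon, Dinitz and Harary in 1985, to within one for every large graph, and exactly when $\Delta(G)<\sqrt{e(G)}$.

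We also characterise the large regular graphs with $r$ mutually orthogonal 1-factorisations. In particular, a $d$-regular graph of large even order $N$ underlies a Howell design if and only if $d\ge N/2$ and it is not the graph obtained from $K_{d,d}$ by switching two edges into the sides.
\end{abstract}

\maketitle

\section{Introduction}

A Latin square of order $n$ is a proper edge colouring of $K_{n,n}$ with $n$ colours, and the notion of orthogonality extends from Latin squares to colourings of any graph. Two proper edge colourings are \emph{orthogonal} if any two edges with the same colour in one have different colours in the other. Bose, Shrikhande and Parker~\cite{BSP} showed that $K_{n,n}$ has two orthogonal $n$-colourings unless $n\in\{2,6\}$. Chowla, Erd\H os and Straus~\cite{CES} showed that it has any given number of mutually orthogonal ones when $n$ is large. This paper treats the same question for arbitrary simple graphs.

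\subsection*{Orthogonal edge colourings}
For $r\ge2$ let $\chi'_r(G)$ be the least $n$ for which $G$ has $r$ mutually orthogonal proper edge colourings with $n$ colours. The problem of determining the \emph{orthogonal chromatic index} $\chi'_2(G)$ goes back to Archdeacon, Dinitz and Harary~\cite{ADH}; see also the survey~\cite{AHL}. An edge is determined by its first two colours, so
\[
\chi'_r(G)\ge\max\big\{\Delta(G),\big\lceil\sqrt{e(G)}\,\big\rceil\big\}.
\]
Caro and Yuster~\cite{CY} studied the vertex version. Applied to line graphs, their results give equality for $r=2$ when $\Delta(G)$ is at most a small constant times $\sqrt{e(G)}$. For general graphs, the theorem of Pippenger and Spencer~\cite{PS} shows that the bound on $\chi'_2$ is correct up to a factor $1+o(1)$.

\subsection*{Orthogonal 1-factorisations}
Two orthogonal 1-factorisations of a $d$-regular graph on $N$ vertices form a \emph{Howell design} $H(d,N)$, and the graph is said to \emph{underlie} the design. For complete graphs these are Room squares, whose existence was settled in~\cite{MW}. The pairs $(d,N)$ for which \emph{some} graph underlies a Howell design were determined in~\cite{Sti,ASS}. The question of \emph{which} graphs do so was studied for small orders by Rosa and Stinson~\cite{RS} and by Seah and Stinson~\cite{SS}. Keevash's general theory~\cite{Kee} yields designs of this kind in hosts with strong extension properties, which an arbitrary graph does not have. Even the existence of a single 1-factorisation was a long-standing conjecture, proved by Csaba, K\"uhn, Lo, Osthus and Treglown.

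\begin{theorem}[\cite{CKLOT}]\label{thm:cklot}
If $N$ is even and sufficiently large and $d\ge2\lceil N/4\rceil-1$, then every $d$-regular graph on $N$ vertices has a 1-factorisation.
\end{theorem}

\subsection*{Main results}
Our first result shows that orthogonality needs no colours beyond those required by counting and by Vizing's theorem~\cite{Viz}.

\begin{theorem}\label{thm:vizing}
For every $r\ge2$ there is an $n_0$ such that the following holds for $n\ge n_0$. Every graph $G$ with $\Delta(G)<n$ and $e(G)\le n^2$ has $r$ mutually orthogonal proper edge colourings with $n$ colours.
\end{theorem}

The condition on $e(G)$ is necessary, and $K_{n+1}$ with $n$ even shows that $\Delta(G)=n$ cannot be allowed.

\begin{corollary}
Let $r\ge2$ and let $e(G)$ be sufficiently large. If $\Delta(G)<\sqrt{e(G)}$, then $\chi'_r(G)=\lceil\sqrt{e(G)}\,\rceil$. Otherwise $\chi'_r(G)\in\{\Delta(G),\Delta(G)+1\}$.
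\end{corollary}

As in Vizing's theorem, we do not decide between the last two values in general. For large regular graphs we do, and this determines the underlying graphs of all large Howell designs.

\begin{theorem}\label{thm:howell}
For every $r\ge2$ there is an $N_0$ such that the following holds for even $N\ge N_0$ and $d\ge1$. A $d$-regular graph $G$ on $N$ vertices has $r$ mutually orthogonal 1-factorisations if and only if $d\ge N/2$ and no set of $N/2$ vertices spans between $1$ and $r-1$ edges.
\end{theorem}

The last condition is automatic when $d>N/2$. For $r=2$ it excludes one graph of each order, obtained from $K_{d,d}$ by replacing two disjoint edges $ab$, $a'b'$ with the edges $aa'$, $bb'$ inside the sides. The proof does not use Theorem~\ref{thm:cklot}.

\subsection{Proof overview and organisation}
Both theorems are proved by absorption. Giving an edge its $r$ colours occupies certain vertex--colour and colour--colour pairs, which we arrange into boundedly many rectangular \emph{boards}. We colour a sparse set of edges so that recolouring them can repair any error which is confined to prescribed positions and has zero row and column sums on every board. This gives a general completion result, Lemma~\ref{lem:complete}, proved in Sections~\ref{sec:pack} and~\ref{sec:abs}. It asks only that vertices on the same board be joined by many short paths. In Section~\ref{sec:plans} we use it to reduce the problem to a question about how many edges of each colour run between a few vertex classes. Section~\ref{sec:proofs} answers that question.

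Several ingredients come from earlier work. Arranging small rooted gadgets along a sparse template is an idea of Montgomery~\cite{Mon}; see H\`an, Han and Morris~\cite{HHM} for its use in sparse hypergraphs. Alternating switchers whose other colours cancel in pairs, and sparse systems of them that realise all balanced corrections, were used by Bowtell and Montgomery~\cite{BM} for random Latin squares. The sequence of reserve, absorber, regularisation and nibble follows Delcourt and Postle~\cite{DP}, with regularisation going back to~\cite{GKLO}. The private copies and pairwise cancellations in our template are modelled on~\cite{Kee2}.

\subsection*{Notation and tools}
We always assume that $n$ is large. Implicit constants may depend on $r$ and other fixed parameters, and $\tO$ hides a power of $\log n$. We use the inequalities of Chernoff and McDiarmid, and the following theorem of Ehard, Glock and Joos.

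\begin{theorem}[\cite{EGJ}]\label{thm:egj}
Let $0<\xi<1$, $L\ge2$ and $\zeta=\xi/(50L^2)$, and let $\Delta$ be large. Let $\mathcal H$ be an $L$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\xi}$ and at most $\exp(\Delta^{\zeta^2})$ edges. Suppose we are given at most $\exp(\Delta^{\zeta^2})$ functions $w\colon E(\mathcal H)\to\mathbb R_{\ge0}$, each with $w(E(\mathcal H))\ge\Delta^{1+\xi}\max w$. Then some matching $M$ satisfies $w(M)=(1\pm\Delta^{-\zeta})w(E(\mathcal H))/\Delta$ for all of them.
\end{theorem}

The next statement is a special case of the local lemma for permutations~\cite{ES,HS}.

\begin{lemma}\label{lem:lll}
Consider independent uniformly random bijections from sets of objects to sets of positions, and bad events that each prescribe the positions of one or two objects. Suppose that, for every object and every position, the probabilities of the bad events involving it sum to at most $1/16$. Then with positive probability no bad event occurs.
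\end{lemma}

For an oriented edge $uv$ write $\partial(uv)=\one_u-\one_v$.

\begin{lemma}\label{lem:flow}
Every finite set $T\neq\emptyset$ carries an oriented multigraph $Q_T$ of maximum degree at most $2\lceil\log_2|T|\rceil$ such that the following hold for all integers $D$.
\begin{enumerate}
\item[(i)] Every vector in $\{-D,\dots,D\}^T$ with sum zero is an integer combination of the $\partial e$, $e\in Q_T$, with coefficients of modulus at most $D$.
\item[(ii)] Every matrix in $\{-D,\dots,D\}^{T\times T'}$ with zero row and column sums is an integer combination of the $\partial e\otimes\partial e'$, $e\in Q_T$, $e'\in Q_{T'}$, with coefficients of modulus at most $D+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_T$ be the image of a hypercube under a surjection onto $T$ with fibres of size at most two, with loops deleted. Lift a vector $d$ of sum zero along a fixed section, and average it over the coordinates of the cube one at a time. This defines a flow $\Lambda d$ on $Q_T$, linear in $d$, with $\partial\Lambda d=d$ and $\|\Lambda d\|_\infty\le\|d\|_\infty$. A flow with integer boundary can be rounded up or down on each edge without changing its boundary. This gives (i).

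For (ii) let $d_1,\dots,d_m$ be the columns, and round $\Lambda(d_1+\dots+d_j)$ to $\Psi_j$ in this way. Then $\Psi_0=\Psi_m=0$. The integer flows $\Psi_j-\Psi_{j-1}$ have boundaries $d_j$, entries of modulus at most $D+2$, and sum zero. Apply (i) to their values on each edge of $Q_T$.
\end{proof}

\section{Packing coloured edges}\label{sec:pack}

Fix disjoint \emph{palettes} $C_1,\dots,C_r$ of $n$ colours each. Let $H$ be a graph with at most $2n^2$ vertices and $\Delta(H)\le n$. Each vertex is declared \emph{tight} or \emph{loose}, and the tight vertices are partitioned into $O(1)$ \emph{clusters}. A tight vertex may also carry \emph{stubs}, that is, half-edges with one end. Edges and stubs are called \emph{items}. The \emph{type} of an item records its number of ends and the cluster of each tight end. We identify a type $\tau$ with its nonempty set of items, and write $m_K(\tau)$ for the number of ends such an item has in the cluster $K$.

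A \emph{slot} is a pair $va$ of a vertex and a colour, or a pair $ab$ of colours from different palettes. Items and slots are \emph{resources}. A \emph{placement} consists of an item $e\in\tau$ and colours $c_i\in C_i$, $i\in[r]$. It \emph{uses} $e$, the slots $vc_i$ for all ends $v$ of $e$, and, if $e$ is an edge, the slots $c_ic_j$. So it uses at most $L=1+2r+\binom r2$ resources. Its \emph{labels} are the pairs $(\tau,c_i)$. We are given a set $F$ of forbidden slots, and call the other slots \emph{allowed}. A \emph{packing} is a set of placements that avoid $F$ and use disjoint sets of resources. Thus a packing gives mutually orthogonal proper colourings of its edges.

The \emph{vertex boards} are the sets $K\times C_i$ with $K$ a cluster. The \emph{colour boards} are the sets $C_j\times C_i$ with $j<i$. Slots on boards are called \emph{cells}.

A \emph{link} between distinct tight vertices $x,x'$ is a pair of paths of the same length $\ell\in\{1,2\}$, starting at $x$ and $x'$, whose non-final vertices are tight, and such that
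\begin{itemize}
\item either the paths are disjoint and end at loose vertices,
\item or $\ell=2$, they end at the same tight vertex, and they are otherwise disjoint.
\end{itemize}
Walking along the first path and back along the second lists an even number of edges; ``alternately'' will refer to this order. A cluster is \emph{linked} if for any two of its vertices there is a random link each of whose paths equals any given path of length $\ell$ with probability at most $2n^{-\ell}$.

\begin{lemma}[Completion]\label{lem:complete}
Fix $0<\eta<\beta<1/2$ and suppose that the following hold.
\begin{enumerate}
\item[(A1)] Tight vertices have degree at least $0.98n$ and loose vertices at most $0.99n$. Every cluster is linked and has at least $n^\beta$ vertices. Every type has at least $n^{1+\beta}$ items.
\item[(A2)] Each vertex lies in at most $n^{1-\eta}$ forbidden slots, and each colour in at most $n^{\beta-\eta}$.
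\item[(A3)] For each tight $v$ and each $i$, the number of items at $v$ is $|(\{v\}\times C_i)\setminus F|$.
\item[(A4)] There are integers $q(\tau,a)=(1\pm n^{-\eta})|\tau|/n$ such that, for all $i\ne j$, $a\in C_i$, types $\tau$ and clusters $K$,
\begin{equation}\label{eq:quota}
\begin{gathered}
\sum_{b\in C_i}q(\tau,b)=|\tau|,\qquad
\sum_{\tau'}m_K(\tau')q(\tau',a)=|(K\times\{a\})\setminus F|,\\
\sum_{\text{edge types }\tau'}q(\tau',a)=|(C_j\times\{a\})\setminus F|.
\end{gathered}
\end{equation}
\end{enumerate}
Then some packing uses every item.
\end{lemma}

We assume (A1)--(A4) until the end of Section~\ref{sec:abs}. They imply $e(H)=(1-o(1))n^2$, so there are $O(n)$ tight vertices.

\subsection{Sparse sets and greedy choices}
The following measures are called \emph{tests}. Here $d_\tau(v)$ counts the items of $\tau$ at $v$.
\begin{enumerate}
\item[(T1)] Mass $1/n$ on each item at a given vertex; or mass $1/|\tau|$ on each item of a given type $\tau$.
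\item[(T2)] Mass $1/n$ on each slot $xa$, $a\in C_i$, for a given $i$ and a given vertex or colour $x\notin C_i$.
\item[(T3)] For a given colour $a$: mass $1/n$ on $va$ for each neighbour $v$ of a given vertex; or mass $1/|K|$ on $va$ for each $v$ in a given cluster $K$; or mass $d_\tau(v)/|\tau|$ on each $va$, for a given type $\tau$.
\item[(T4)] Mass $n/|\tau|$ on a given label $(\tau,a)$.
\end{enumerate}
There are polynomially many tests, each with total mass at most $2$ and atoms at most $n^{-\beta}$. A multiset of resources and labels is \emph{$\delta$-sparse} if it has mass at most $\delta$ in every test. A packing is $\delta$-sparse if its resources and labels are. By (A2), $F$ is $n^{-\eta}$-sparse.

Call a random resource \emph{diffuse} if its law is at most $O(1)$ times an average of tests. It then lies in any given $\delta$-sparse set with probability $O(\delta)$. The definitions give the following.
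\begin{equation}\label{eq:diffuse}
\parbox{0.86\textwidth}{In a uniformly random placement with a given item, cell or label, every other resource is diffuse. Moreover, any two resources are used together by $O(n^{r-1})$ placements.}
\end{equation}

A \emph{task} is a random list of $\tO(1)$ resources and labels, whose outcomes we call \emph{options}. An option is \emph{degenerate} if it repeats a resource. A family of tasks has \emph{load $\delta$} if the expected total number of occurrences is at most $\delta$ for each resource, and at most $\delta|\tau|/n$ for each label $(\tau,a)$.

\begin{lemma}\label{lem:greedy}
Let $\cU$ be a set of resources, and consider a family of tasks of load $\delta\ge n^{-\beta/2}$. Suppose that for every $8\delta$-sparse set $\cU'$ each task is, with probability at least $1/2$, non-degenerate and disjoint from $\cU\cup\cU'$. Then we can choose an option for each task so that no resource is repeated, $\cU$ is avoided, and the union is $8\delta$-sparse.
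\end{lemma}

\begin{proof}
Sample the tasks in turn, conditioning each on being non-degenerate and avoiding $\cU$ and all resources chosen earlier. Stop if the union ceases to be $8\delta$-sparse. Conditioning at most doubles probabilities. So in each test the increments are $\tO(n^{-\beta})$, and their conditional expectations sum to at most $4\delta$. By Chernoff's inequality for adapted sums, the mass exceeds $8\delta$ with probability at most $\exp(-n^{\beta/3})$. Take a union bound over the tests.
\end{proof}

The hypothesis holds whenever $\delta=n^{-\Omega(1)}$, the set $\cU$ is $n^{-\Omega(1)}$-sparse, all resources of each task are diffuse, and degeneracy has probability $o(1)$.

\subsection{Almost complete packings}
In the next lemma it is essential that $\eps$ does not depend on $\gamma$.

\begin{lemma}\label{lem:nibble}
There is an $\eps=\eps(r,\beta)>0$ such that the following holds for each fixed $\gamma>0$. Let $A$ be a packing and $R_0$ a set of slots at loose vertices, both $n^{-\gamma}$-sparse. Then $A$ extends, by placements avoiding $R_0$, to a packing $M$ such that
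\begin{enumerate}
\item[(i)] the unused items and unused allowed cells form an $n^{-\eps}$-sparse set;
\item[(ii)] for some integer solution $q'$ of \eqref{eq:quota}, each label $(\tau,a)$ occurs $q'(\tau,a)\pm n^{-\eps}|\tau|/n$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a resource \emph{available} if it is not in $F\cup R_0$ and not used by $A$. Call a placement available if all its resources are. We first weight the available placements so that each available item and cell has total weight exactly one.

For a real weighting $\omega$ of all placements put $\|\omega\|=n^r\max|\omega|$, and let $\Sigma\omega$ list the total weights of the items, cells and labels. For such a list $y$ let $\|y\|$ be the maximum norm after multiplying the entry of each label $(\tau,a)$ by $n/|\tau|$. Then $\|\Sigma\omega\|=O(\|\omega\|)$. Call $y$ \emph{consistent} if it satisfies the following relations, as every $\Sigma\omega$ does:
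\begin{itemize}
\item row $v$ of a vertex board has the same sum as the items at $v$;
\item for each $i$, the labels $(\tau,a)$ with $a\in C_i$ have the same sum as the items of $\tau$;
\item $K\times\{a\}$ has sum $\sum_\tau m_K(\tau)y(\tau,a)$, and for $a\notin C_j$ the set $C_j\times\{a\}$ has sum $\sum_{\text{edge types }\tau}y(\tau,a)$.
\end{itemize}

\begin{claim}\label{cl:inverse}
For consistent $y$ there is an $\omega$ with $\|\omega\|=O(\|y\|)$ such that $\Sigma\omega=y$ on items and cells.
\end{claim}

\begin{proof}
Subtract the totals of the weighting $\omega(e,\mathbf c)=n^{-r}y(e)$, to make $y$ vanish on items. Then subtract the totals of $\omega(e,\mathbf c)=n^{1-r}\sum_i y(\tau,c_i)/|\tau|$, where $e\in\tau$. Now $y$ vanishes on items and labels, so it has zero row and column sums on every board. We treat the boards separately.

For a colour board $C_j\times C_i$ give each placement of an edge weight $n^{2-r}y(c_jc_i)/e(H)$.

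For a vertex board $K\times C_i$ and $x\in K$, take a uniform $x'\in K$ and a random link from $x$ to $x'$, empty if $x'=x$. Sign its edges $+1,-1$ alternately, and let $\lambda_x(e)$ be the expected sign of $e$. Then $\sum_e\lambda_x(e)=0$, and $\sum_{e\ni v}\lambda_x(e)=\one_{v=x}-\one_{v\in K}/|K|$ for tight $v$. Since $K$ is linked, $\sum_x|\lambda_x(e)|=O(1/n)$. Use the weighting $\omega(e,\mathbf c)=n^{1-r}\sum_{x\in K}y(xc_i)\lambda_x(e)$.

In both cases the zero row and column sums imply that the totals equal $y$ on the given board, and vanish on all items and all other cells.
\end{proof}

The target list is $1$ on available items and cells and $0$ on the others. On a label it is $q(\tau,a)$ minus the number of occurrences in $A$. It is consistent by (A3) and (A4). Start with weight $n^{-r}$ on each available placement. By \eqref{eq:diffuse}, the error $y$ has norm $o(1)$. It is consistent and vanishes on unavailable items and cells.

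Take $\omega$ from Claim~\ref{cl:inverse} and add its restriction to the available placements. On items and cells the new error equals $y'=\Sigma\omega'$, where $\omega'$ is the discarded part of $\omega$. The list $y'$ is consistent and vanishes on unavailable items and cells, so \eqref{eq:diffuse} gives $\|y'\|=o(\|y\|)$. Iterating with $y'$, we obtain in the limit the required weights, each equal to $(1+o(1))n^{-r}$. Slots at loose vertices have total weight less than one, by (A1).

Let $q^*(\tau,a)$ be the total weight of a label plus its number of occurrences in $A$. Then $q^*$ solves \eqref{eq:quota}. The vectors $q^*(\cdot,a)-q(\cdot,a)$, $a\in C_i$, sum to zero and lie in the kernel of the last two families of equations. That kernel is defined by a matrix of bounded size with entries in $\{0,1,2\}$. Rounding the partial sums of these vectors to nearest integer points of the kernel gives an integer solution $q'=q^*\pm O(1)$.

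Keep each available placement independently with probability $n^r/2$ times its weight. The kept placements form a hypergraph on the resources, which we make $L$-uniform with private dummy vertices. Put $\Delta=(1+n^{-1/3})n^r/2$. With high probability all degrees are at most $\Delta$, and the number of hyperedges with a given item, cell or label is $(1\pm3n^{-1/3})\Delta$ times its total weight. Codegrees are $O(n^{r-1})$.

Apply Theorem~\ref{thm:egj} with $\xi=\beta/(2r)$. As weight functions take the indicator of each label, and each test restricted to the available items and cells, provided that this restriction has mass at least $n^{-\beta/3}$. The other tests need no attention. This gives (i) and (ii).
\end{proof}

\section{Absorbers and the template}\label{sec:abs}

Let $p=n^{-\theta}$ with $0<\theta\le\beta/10$ fixed. Let $\cU\supseteq F$ be an $n^{-\Omega(1)}$-sparse set of resources. Let $\Pi^+,\Pi^-\subseteq\cU\setminus F$ be disjoint $O(p)$-sparse sets of cells, called \emph{ports}. A \emph{correction} is a vector $\one_{Y^+}-\one_{Y^-}$, with $Y^\pm\subseteq\Pi^\pm$, that has zero row and column sums on every board. We shall construct one packing that can perform every correction.

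\subsection{The template}
A \emph{rotation} on a board consists of distinct columns $a_j$ and rows $x_j$, indexed by $j\in\mathbb Z_m$, and a \emph{hub} row $h$. Its \emph{steps} are $x_ja_j\to x_ja_{j+1}$, and its \emph{hub cells} are the $ha_j$. Its \emph{effect} is $\sum_j(\one_{x_ja_{j+1}}-\one_{x_ja_j})$.

\begin{lemma}\label{lem:template}
There are a set $T$ of cells with $T\cap\cU=\Pi^-$, and a family of rotations with $O(1)$ steps each, such that the following hold.
\begin{enumerate}
\item[(i)] $T$ is the set of starting cells of the steps, and all steps end in $T\cup\Pi^+$. Each cell lies in $\tO(1)$ steps. Different steps with the same start have different ends.
\item[(ii)] The hub cells are distinct and lie outside $T\cup\cU$. Together with $T$ they form an $\tO(\sqrt p)$-sparse set.
\item[(iii)] Every correction is the total effect of a subfamily in which no two steps have the same start.
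\end{enumerate}
\end{lemma}

\begin{proof}
We describe the construction on a board $K\times C$ of either kind. Partition the columns, and then the rows, at random into groups of sizes between $p^{-1/2}$ and $2p^{-1/2}$. With high probability each row has at most $\log^2n$ ports in each column group. Only $O(\sqrt p\,|K|)$ rows have a port in a given column group, so with high probability each row group contains at most $\log^2n$ of them. Hence we may assume that each product of two groups contains at most $\log^4n$ ports. Choose a representative in each group, and write $\bar x$, $\bar a$ for the representatives of $x$, $a$.

\smallskip\noindent\emph{Relations.}
We introduce formal variables, each with a \emph{margin} in $\mathbb Z^{K\cup C}$. For each port $z=xa$ there are variables $\pi_z,\rho_z,\gamma_z$ with margins $x+a$, $x-\bar x$, $a-\bar a$. For each pair of representatives there is a variable $\kappa_{\bar x\bar a}$ with margin $\bar x+\bar a$. The following expressions all have margin zero, and we call them \emph{relations}:
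\begin{itemize}
\item $\pi_z-\rho_z-\gamma_z-\kappa_{\bar x\bar a}$, for each port $z=xa$;
\item $\rho_z-\rho_{z'}$, for each edge $zz'$ of the graph $Q$ of Lemma~\ref{lem:flow} on the ports of a row;
\item $\gamma_z-\gamma_{z'}$, for each edge $zz'$ of the graph $Q$ on the ports of a column;
\item $\kappa_{\bar x\bar a}-\kappa_{\bar y\bar a}-\kappa_{\bar x\bar b}+\kappa_{\bar y\bar b}$, for edges $\bar x\bar y$ and $\bar a\bar b$ of the graphs $Q$ on the row and column representatives.
\end{itemize}
Let $\mathcal R$ consist of $\lceil\log^4n\rceil+2$ copies of each relation and of its negative. Each variable occurs $\tO(1)$ times in $\mathcal R$. For every correction $Y$,
\begin{equation}\label{eq:relations}
\sum_zY(z)\pi_z\ \text{ is the sum of a subfamily of }\mathcal R.
\end{equation}
Indeed, subtract $Y(z)$ times the first relation for each $z$. Then Lemma~\ref{lem:flow}(i) accounts for the variables $\rho$ and $\gamma$, and Lemma~\ref{lem:flow}(ii) for the variables $\kappa$.

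\smallskip\noindent\emph{Wires.}
For each occurrence of a variable in $\mathcal R$ we choose a \emph{wire}, a signed set of cells whose row and column sums are given by the margin. For margins $x+a$, $x-\bar x$ and $a-\bar a$ take, respectively,
\[
xb-yb+ya,\qquad xb-\bar xb,\qquad ya-y\bar a,
\]
with $y\in K$ and $b\in C$ uniform. For margin zero take the empty wire. There are $\tO(p|K||C|)$ wires. Each row occurs in $\tO(\sqrt p\,|C|)$ of their margins, and each column in $\tO(\sqrt p\,|K|)$. So these tasks have load $\tO(\sqrt p)$. Lemma~\ref{lem:greedy} makes the wires disjoint, disjoint from $\cU$, and $\tO(\sqrt p)$-sparse. We regard the port $z$ itself as one more wire of $\pi_z$.

We now define \emph{moves}. Each member of $\mathcal R$ gives a move, by replacing its variables with their wires. Any two different wires $W,W'$ of the same variable give a move $W-W'$, unless $W'$ is a port in $\Pi^+$. Every move is a bounded signed set of cells with zero row and column sums.

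Given a correction $Y$, take the moves of the subfamily in \eqref{eq:relations}. For each variable, cancel positive and negative wires in pairs by moves of the second kind. For each port $z$ with $Y(z)\ne0$ this leaves one wire of $\pi_z$, with sign $Y(z)$, which one more move replaces by $z$. The chosen moves sum to $Y$, and each cell is negative in at most one of them.

\smallskip\noindent\emph{Rotations.}
View cells as edges between rows and columns, and decompose each move into cycles with alternating signs. Consider such a cycle $\sum_j(x_ja_{j+1}-x_ja_j)$. Choose uniform columns $a_j^*$ and a uniform hub $h$, and form the rotation with steps
\[
x_ja_j\to x_ja_j^*\quad\text{and}\quad x_ja_j^*\to x_ja_{j+1}.
\]
Its new cells are the $x_ja_j^*$ and the hub cells. These tasks again have load $\tO(\sqrt p)$. By Lemma~\ref{lem:greedy} we may take the new cells distinct, $\tO(\sqrt p)$-sparse, and outside $\cU$ and the wires. Let $T$ consist of $\Pi^-$, the cells of the wires other than ports, and the cells $x_ja_j^*$. Then (i)--(iii) hold.
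\end{proof}

\subsection{Switchers}

\begin{lemma}\label{lem:absorb}
There are a packing $A$ and a set $R'$ of slots at loose vertices, both $\tO(\sqrt p)$-sparse, with the following properties. The resources of $A$ meet $\cU$ exactly in $\Pi^-$, and $R'\cap\cU=\emptyset$. For every correction $\one_{Y^+}-\one_{Y^-}$ the items of $A$ can be recoloured to form a packing that uses the same cells, but with $Y^+$ in place of $Y^-$, and whose new slots at loose vertices lie in $R'$.
\end{lemma}

\begin{proof}
Take the template of Lemma~\ref{lem:template}. We define one task for each $xa\in T$, where $a\in C_i$ is the column. First choose a uniformly random placement of an edge $e$ using $xa$. Then, independently for each step $xa\to xa'$, with hub $h$ say, build a \emph{switcher} as follows.

Put $f_1=e$. Choose further edges $f_2,\dots,f_{2r+4}$ and $f'_1,\dots,f'_{2r+4}$ uniformly from the type of $e$. In palette $i$ give each $f_t$ colour $a$ and each $f'_t$ colour $a'$. Match the ends of $f_t$ with those of $f_t'$, respecting clusters. Join each tight end of $f_t$ to its match by a random link, coloured $a',a$ alternately. On a vertex board make one exception: the link that would start at the end $x$ of $f_1$ starts at $h$ instead. If two vertices that should be distinct coincide, we treat the option as degenerate.

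The switcher has equally many edges of colours $a$ and $a'$. Each of its tight vertices sees both colours once, except that on a vertex board $x$ sees only $a$ and $h$ sees only $a'$.

Each edge of the switcher meets at most two others. So Hall's theorem gives disjoint perfect matchings $M_l$, $l\in[r]\setminus\{i\}$, between its edges of colour $a$ and its edges of colour $a'$, in which matched edges do not meet. In palette $l$ give each pair of $M_l$ a common uniformly random colour; the pair containing $e$ takes the colour that $e$ already has. On a colour board $C_j\times C_i$ make one exception: in palette $j$, where $e$ has colour $x$, its partner gets colour $h$.

Suppose we exchange $a$ and $a'$ on one switcher, including $e$. Then the cells $xa$, $ha'$ are replaced by $xa'$, $ha$, and the set of other cells used does not change. The option consists of all items, slots and labels that occur initially or after one such exchange, apart from these cells of the template.

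The columns $a'$ of different steps from $xa$ are distinct, and so are their hubs. So an option is non-degenerate unless two of its $\tO(1)$ vertices or colours coincide by chance, which has probability $\tO(n^{-\beta})$. All its resources are diffuse. For edges this follows from (T1), and for slots with a uniformly random colour from (T2). Every other slot consists of a prescribed colour and a vertex reached by a random edge, and is covered by (T3).

It remains to bound the load. Put $\delta=\tO(\sqrt p)$. In a step, the \emph{prescribed} colours are $a,a'$, and on a colour board also $x,h$. On a vertex board call $x,h$ its \emph{anchors}. Fix a colour $c$ and sum expectations over the steps prescribing $c$.

On vertex boards the cells $vc$, for the anchors $v$ of these steps, form a $\delta$-sparse multiset. By (T3), the random edges at the anchors reach any given vertex $O(\delta)$ times, and have any given type $\tau$ in total $O(\delta|\tau|/n)$ times. On colour boards there are $O(\delta n)$ such steps by (T2), so the same two bounds hold for the uniform edges $e$. Both bounds pass to uniform edges of the same type. They then pass to the edges of the links, since clusters are linked and degrees are at most $n$. So the slots $vc$ and the labels $(\tau,c)$ have load $O(\delta)$ from these steps.

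Now sum over $c$, noting that each vertex is an anchor $O(\delta n)$ times. It follows that every edge has load $O(\delta)$. All remaining slots and labels contain a uniformly random colour, and so they too have load $O(\delta)$.

Apply Lemma~\ref{lem:greedy}, avoiding $\cU$, $T$ and the hub cells. Let $A$ consist of all initial placements, and let $R'$ consist of the other chosen slots at loose vertices. Then $A$ uses each cell of $T$ and each hub cell exactly once. Exchanging colours on all switchers of a rotation permutes its hub cells and produces its effect. By Lemma~\ref{lem:template}(iii) every correction can be made using at most one switcher from each task.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:complete}}
Take $\eps$ from Lemma~\ref{lem:nibble}, and put $\theta=\min\{\eps,\beta\}/(10L)$ and $p=n^{-\theta}$.

\smallskip\noindent\emph{The reserve.}
Put each item and each allowed slot into a set $R$ independently with probability $p$. By \eqref{eq:diffuse} and the inequalities of Chernoff and McDiarmid, we may assume that $R$ is $O(p)$-sparse and that
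\begin{equation}\label{eq:reserve}
\parbox{0.86\textwidth}{for each item or allowed cell $z$, a proportion at least $p^L/2$ of the placements using $z$ have all their other resources in $R$.}
\end{equation}
Here each resource changes the proportion by $O(1/n)$, and these bounds sum to at most $L$.

A \emph{$(\tau,a,b)$-shifter}, for $a,b\in C_i$, is an item of $\tau$ with a \emph{default} placement that has colour $a$, and an alternative placement in which $a$ is changed to $b$. For every type $\tau$, every edge $ab$ of each $Q_{C_i}$, and both directions of that edge, we want $\lceil p^2|\tau|/n\rceil$ shifters. We also want a default placement for every item in $R$. With all free choices uniform, these tasks have load $O(p)$. By Lemma~\ref{lem:greedy} we can make the choices so that the new resources are distinct and outside $R\cup F$, and the whole is $O(p)$-sparse.

Let $\Pi^+$ consist of the cells of all default placements. Let $\Pi^-$ consist of the cells in $R$ and the additional cells of the alternative placements. Apply Lemma~\ref{lem:absorb}, with $\cU$ consisting of $F$ and all resources chosen so far, to obtain $A$ and $R'$.

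Now apply Lemma~\ref{lem:nibble} to $A$ together with the default placements. Let $R_0$ consist of the slots at loose vertices that lie in $R$, in $R'$ or in an alternative placement. We obtain a packing $M$ and a solution $q'$, where $n^{-\eps}\le p^{10L}$.

\smallskip\noindent\emph{Covering.}
For each item or allowed cell $z$ unused by $M$, take a uniform placement as in \eqref{eq:reserve}. The option consists of its resources other than $z$, its labels and, if its item is in $R$, the default labels of that item. Without the restriction to $R$, the placements would have load $O(p^{10L})$, by Lemma~\ref{lem:nibble}(i) and (T1)--(T3). The restriction multiplies probabilities by at most $2p^{-L}$. So the tasks have load $p^{3L}$, and by \eqref{eq:diffuse} each meets an $8p^{3L}$-sparse set with probability $O(p^{2L})$. Choose options by Lemma~\ref{lem:greedy}, with nothing to avoid. Add these placements to $M$, and delete the default placements of the items of $R$ that they use.

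Every item is now placed exactly once, and each label $(\tau,a)$ occurs $q'(\tau,a)\pm p^2|\tau|/n$ times. For each type these errors sum to zero over each palette. By Lemma~\ref{lem:flow}(i), moving suitable shifters to their alternative placements removes all the errors.

\smallskip\noindent\emph{Absorbing.}
Each slot at a loose vertex is now used at most once. Each allowed cell is used exactly once, except for a set $Y^+\subseteq\Pi^+$ of unused cells and a set $Y^-\subseteq\Pi^-$ of cells used twice. By (A3) and \eqref{eq:quota}, $\one_{Y^+}-\one_{Y^-}$ is a correction. Recolouring $A$ gives the required packing.\qed

\section{Reduction to a counting problem}\label{sec:plans}

Suppose that the vertices of a multigraph are partitioned into a set $X$, a \emph{free part} $V_0$, and $O(1)$ \emph{blocks}. The free part and the blocks are the \emph{parts}. An edge colouring with colours in $[n]$, not necessarily proper, is \emph{feasible} if the edges at each vertex of $X$ have distinct colours, and each colour has at most $|P|$ ends in each block $P$. A \emph{plan} is a feasible colouring with exactly $n$ edges of each colour.

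Take the edges of two colours $a,b$ and detach all their ends outside $X$ into separate leaves. The components are alternating paths and cycles, which we call \emph{$ab$-chains}. A chain has at most two ends outside $X$. To \emph{swap} it is to exchange $a$ and $b$ on it.

\begin{lemma}\label{lem:balance}
Let the edges avoiding $X$ be divided into $O(1)$ types, where the edges of a type join the same pair of parts. Suppose that a feasible colouring has class sizes differing by at most one, and that $S_0$ contains at most two edges of each colour. Then there is a feasible colouring, with the same class sizes and the same colours on $S_0$, in which any two colours differ by $O(1)$ in their numbers of edges of each type and of ends in each block.
\end{lemma}

\begin{proof}
Add coloured stubs so that each colour has exactly $|P|$ ends in each block $P$. The stubs at $P$ form a new type. Among the colourings allowed by the statement, minimise the sum of the squares of the numbers of items with a given type and colour.

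Fix colours $a,b$. Call their chains and stubs \emph{units}; an item of any type is a unit by itself. The \emph{vector} of a unit lists its number of ends in each block and its number of edges, counting colour $a$ positively and $b$ negatively. These vectors are bounded, and so is their sum. Discard the at most four units meeting $S_0$. Within each type, discard pairs of opposite colours as long as possible.

The remaining vectors still have bounded sum. By Steinitz's lemma they can be ordered so that all partial sums are bounded. Repeatedly removing a short segment between equal partial sums splits all but $O(1)$ of them into zero-sum groups of bounded size. Suppose that $a$ and $b$ differ by more than a large constant in some type. Then two groups contain that type and have equal numbers of items of every type. Swapping one of them preserves feasibility and the class sizes, and lowers the sum of squares. This is a contradiction.
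\end{proof}

\begin{lemma}[Reduction]\label{lem:reduce}
Let $G$ have $n^2$ edges and no isolated vertices. Suppose that either \textup{(a)} $\Delta(G)<n$, or \textup{(b)} $G$ is an $n$-regular graph together with isolated edges whose number is a multiple of $n$. Then there are a partition as above, an involution $P\mapsto P^*$ of its parts, a set $S\subseteq E(G)$ and a number $s$ with $n^{\Omega(1)}\le s\le n^{0.01}$, such that the following hold.
\begin{enumerate}
\item[(P1)] $|X|,|S|\le s$ and $E(G[X])\subseteq S$. Every block has at least $s^3$ vertices, all of degree at least $0.99n$.
\item[(P2)] Call an edge \emph{main} if it joins a block $P$ to $P^*$ and is not in $S$, and \emph{minor} otherwise. At most $sn$ minor edges do not lie inside $V_0$.
\item[(P3)] Suppose there are $r$ plans such that, in each of them, every colour class meets $S$ in a matching with at most two edges, and no two edges of $S$ share a colour in two of them. Then $\chi'_r(G)\le n$.
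\end{enumerate}
In case \textup{(b)}, $V_0$ is the vertex set of the isolated edges, and none of these edges is in $S$.
\end{lemma}

\begin{proof}
Call a vertex tight if its degree is at least $0.99n$, and loose otherwise. The set $Z$ of tight vertices has size at most $2.03n$. Give each $v\in Z$ exactly $n-d(v)$ stubs.

\smallskip\noindent\emph{Clusters.}
From $x\in Z$ run a simple random walk for two steps, stopping early if it reaches a loose vertex. Its \emph{outcome} is its last vertex if that is tight, and its length otherwise. We partition $Z$ into $O(1)$ clusters, within which the outcome laws are at total variation distance at most $0.2$.

Let $M$ be the transition matrix restricted to $Z\times Z$. Its rows $m_x$ satisfy $\|m_x\|_2\le1.01n^{-1/2}$, so the squares of its singular values sum to at most $3$. Project the vectors $\sqrt n\,m_x$ onto the $O(1)$ left singular directions with singular value above $0.01$. Choose the clusters so that within each of them these projections differ by at most $0.01$, and the numbers $\|m_x\|_1$ by at most $0.1$. For $x,x'$ in one cluster we get $\|(m_x-m_{x'})M\|_2\le0.04n^{-1/2}$, and so $\|(m_x-m_{x'})M\|_1\le0.1$. This gives the required bound.

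\smallskip\noindent\emph{The sets $X$ and $S$.}
There are $O(1)$ types. So for some $c$ among the first $O(1)$ terms of $10^{-4},10^{-6},\dots$, every type is either \emph{small}, with at most $n^{1+c}$ items, or \emph{big}, with at least $n^{1+100c}$.

Start with $X=\emptyset$, and write $\tau_X$ for the items of $\tau$ that avoid $X$. While some small $\tau$ has $\Delta(\tau_X)>n^{-2c}|\tau_X|$, add to $X$ all vertices whose degree in $\tau_X$ is at least $n^{-3c}|\tau_X|$. Such a step adds at most $2n^{3c}$ vertices and divides $\Delta(\tau_X)$ by at least $n^c$. So finally $|X|=O(n^{3c})$, and
\begin{equation}\label{eq:lowdeg}
\Delta(\tau_X)\le n^{-2c}|\tau_X|\qquad\text{for every small }\tau.
\end{equation}
Remove $X$ from the clusters and from the loose set, and discard empty clusters and the stubs at $X$.

The following sets of items are \emph{bundles}: each $\tau_X$ with $\tau$ small; the edges from one vertex of $X$ to one cluster or to the loose set; and each single edge inside $X$. Let $H$ consist of $V(G)\setminus X$ and the items in no bundle. Each of its types has at least $n^{1+99c}$ items. A vertex outside $X$ lies in $O(n^{1-c})$ items of bundles. So each cluster meets a big edge type and has at least $n^{99c}$ vertices.

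Let $S$ be the union of the bundles with fewer than $n^{10c}$ items. It contains no stubs, since either every tight vertex has a stub or none has. Put $s=n^{14c}$, so that $|X|,|S|\le s$.

The clusters are linked in $H$. To see this, couple the walks from $x\ne x'$ so that their outcomes agree with probability at least $0.8$, and the walks are independent given the outcomes. At a cost of $o(1)$, ignore outcomes in $Z$ of probability below $n^{-3/2}$ for the first walk, and other outcomes of probability below $n^{-1/2}$. Given any remaining outcome, the first walk visits a given vertex, other than $x$ and the outcome, with probability $O(n^{-1/2})$. Also, with probability $1-o(1)$ both walks stay in $H$ and never step to $x$ or $x'$. So they form a link in $H$ with probability at least $0.7$, and we condition on this event.

\smallskip\noindent\emph{Blocks.}
The \emph{fine partition} has the clusters as blocks and the loose set as its free part. Call two parts, possibly equal, \emph{adjacent} if some big edge type joins them. While two distinct parts are adjacent to a common part, merge them; the result is free if one of them was. At the end each block $P$ is adjacent to exactly one part $P^*$. Put $V_0^*=V_0$ if no block is adjacent to $V_0$. Then (P1) and (P2) hold. So does the statement about case (b), because the isolated edges, if there are any, form a type that is a matching with at least $n$ edges.

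We prove (P3) in two claims.

\begin{claim}
Each of the given plans can be turned into a plan for the fine partition, with the same colours on $S$.
\end{claim}

\begin{proof}
We undo one merger, of $P$ and $P'$ with common neighbour $P''$. First apply Lemma~\ref{lem:balance} with $S_0=S$ and the original types. Then every colour has at least $n^{98c}$ edges of every big edge type.

Suppose that $P$ is a block, and let $h(a)$ be $|P|$ minus the number of ends of colour $a$ in $P$. The mean of $h$ is nonnegative, and its values differ by $O(s)$. So if some value is negative, all values are $O(s)$. While $h(a)<0$ for some $a$, take $b$ with $h(b)>0$. Exchange the colours of a $PP''$-edge of colour $a$ and a $P'P''$-edge of colour $b$, both of big type. This raises $h(a)$ and lowers $h(b)$ by one, and keeps the colouring a plan for the merged partition. Each colour takes part $O(s)$ times, so the edges needed always exist.

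If $P'$ is a block, do the same for $P'$. A colour with too many ends in $P'$ has at least as much spare capacity in $P$, so the constraint for $P$ is preserved.
\end{proof}

Apply Lemma~\ref{lem:balance} to these fine plans, with $S_0=S$, and identify the colours of the $i$th plan with $C_i$. Colour the stubs so that each colour has exactly $|K|$ ends in each cluster $K$. Each colour now occurs $|\tau_X|/n\pm O(1)$ times on each $\tau_X$. In particular it occurs $O(n^c)$ times in each bundle, and $O(n^{3c})$ times in all bundles together.

\begin{claim}
The colours can be permuted within the bundles so that the $r$ colourings of their union are proper, and mutually orthogonal on its edges.
\end{claim}

\begin{proof}
We treat the palettes in turn. Keep the colours on $S$, and permute those of every other bundle uniformly at random; the positions are the occurrences of the colours. Edges at a vertex of $X$ keep distinct colours. Call two items \emph{rivals} if they share a vertex outside $X$, or are edges sharing a colour in an earlier palette. The bad events put two rivals in positions of the same colour. By hypothesis this does not happen inside $S$.

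An item of a permuted bundle $B$ gets a given colour with probability $O(n^c/|B|)=O(n^{-9c})$. By \eqref{eq:lowdeg}, an item has at most $2n^{-2c}|\tau_X|$ rivals through its ends in each bundle $\tau_X$. It has $O(n^{3c})$ other rivals. So, given its position, the expected number of its rivals outside $S$ with the same colour is $O(n^{-c})$. This bounds the total probability of such bad events at every item and, by averaging, at every position.

An item has $O(n^{8c})$ rivals in $S$, which contribute a further $O(n^{-c})$. The colour of a position occurs on at most two edges of $S$, and their rivals form a proportion $O(n^{-2c})$ of the bundle. So Lemma~\ref{lem:lll} applies.
\end{proof}

Let $F$ be the set of slots, other than those at $X$, used by the bundles. Let $q(\tau,a)$ count the items of $H$ with type $\tau$ and colour $a$ in the plans. Then (A1)--(A4) hold with $\beta=99c$ and $\eta=c/2$. Lemma~\ref{lem:complete} completes the colourings.
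\end{proof}

By (P1) and (P2), every block $P$ has a vertex with at least $0.98n$ neighbours in $P^*$. Since the blocks have at most $2.03n$ vertices in total,
\begin{equation}\label{eq:two}
\text{at most two blocks $P$ have $P^*\ne V_0$, and each of them has }|P|\ge0.98n.
\end{equation}

\section{Proof of Theorem~\ref{thm:vizing} and Theorem~\ref{thm:howell}}\label{sec:proofs}

It remains to construct plans as in (P3). If the edges of $S$ have distinct colours in one plan, we may use that plan $r$ times.

\begin{proof}[Proof of Theorem~\ref{thm:vizing}]
Delete isolated vertices, add isolated edges until $e(G)=n^2$, and apply Lemma~\ref{lem:reduce}. We look for a plan that is injective on $S$. We use the following fact.
\begin{equation}\label{eq:kempe}
\parbox{0.86\textwidth}{Suppose that, in a feasible colouring, $a$ has $t$ more edges than $b$. Then there are $t$ disjoint edge sets such that exchanging $a$ and $b$ on any one of them preserves feasibility and transfers one edge from $a$ to $b$.}
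\end{equation}
To see this, reassign ends within the blocks and detach the ends in $V_0$, so that both colours become matchings. Then take alternating paths.

An \emph{orbit} is a set $O=\{P,P^*\}$ with $P$ a block. Let $e_O$ be its number of main edges, and put $h(P)=\sum_{v\in P}(n-d(v))\ge|P|$. Given the colours of the minor edges, let $k_P(a)$ be $|P|$ minus the number of their ends of colour $a$ in $P$. The number of main edges of $O$ that fit into colour $a$ is
\[
\room_O(a)=\begin{cases}\lfloor k_P(a)/2\rfloor&\text{if }P^*=P,\\ k_P(a)&\text{if }P^*=V_0,\\ \min\{k_P(a),k_{P^*}(a)\}&\text{otherwise.}\end{cases}
\]
Define the \emph{surplus} $\sigma_O=\sum_a\room_O(a)-e_O$. Let $\Room(a)$ be $\sum_O\room_O(a)$ plus the number of minor edges of colour $a$. A feasible colouring of the minor edges extends to one of $G$ exactly when all surpluses are nonnegative.

Put $m=\lceil\sqrt n\rceil$. Choose integers $0\le j_O\le m$ with maximum sum such that $G$, with $j_O$ extra main edges in each orbit, has a feasible colouring. Such a choice exists by Vizing's theorem. By \eqref{eq:kempe} we may assume that $\sum j_O$ colours have $n+1$ edges and the others have $n$. By Lemma~\ref{lem:balance} we may also assume that each colour has $O(s)$ minor edges not inside $V_0$. Then the numbers $k_P(a)$ stay positive in all the swaps below.

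From now on keep only the colours of the minor edges. We have $\Room(a)\ge n$ for every $a$. Call $O$ \emph{poor} if $j_O<m$. In that case $\sigma_O=j_O$, and no recolouring can raise $\sigma_O$ without lowering another surplus.

\begin{claim}\label{cl:orbits}
\leavevmode
\begin{enumerate}
\item[(i)] If $O=\{P,V_0\}$, then $\sigma_O=h(P)\ge s^3$, whatever the colouring.
\item[(ii)] An orbit of two distinct blocks is not poor.
\item[(iii)] If $O=\{P\}$ is poor, then $h(P)\le n+2m$, and $k_P(a)$ is odd for all but at most $3s+2\sigma_O$ colours.
\end{enumerate}
\end{claim}

\begin{proof}
Part (i) is immediate. For (ii) let $O=\{P,P^*\}$ be poor and put $D=k_P-k_{P^*}$. The positive values of $D$ sum to $h(P)-\sigma_O>0.9n$, and similarly the negative values sum to less than $-0.9n$. So there are colours with $D(a)>0>D(b)$ and $D(a)-D(b)\ge3$. Swapping all $ab$-chains would exchange these two values. Hence swapping some single chain lowers $D(a)$ by $1$ or $2$, and raises $D(b)$ by the same amount. This lowers $\sum|D|$ and so raises $\sigma_O$. By \eqref{eq:two} and (i) no other surplus changes, a contradiction.

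In (iii) the number of colours with $k_P(a)$ odd is $h(P)-2\sigma_O$, so $h(P)\le n+2m$. The degrees in $P$ sum to at most $|P|^2+sn$, so $|P|(n-|P|)\le h(P)+sn$. With \eqref{eq:two} this gives $h(P)\ge|P|\ge n-3s$.
\end{proof}

Call a colour $b$ \emph{fresh} if it does not occur on $S$, and $k_P(b)$ is odd for every orbit $\{P\}$ with surplus below $2s$. All but $O(s)$ colours are fresh. We shall choose distinct fresh colours $b_e$, $e\in S$, and \emph{move} each $e$ to $b_e$ by swapping the chain through $e$. This chain consists of $e$ and the edges of colour $b_e$ at its ends in $X$.

These moves keep all surpluses nonnegative. Indeed, each move lowers a surplus by at most $2$. By Claim~\ref{cl:orbits}, an orbit with surplus below $2s$ has the form $\{P\}$. A move changes the parity of $k_P$ in both of its colours or in neither. Since $k_P(b_e)$ was odd, that surplus does not decrease.

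\begin{claim}\label{cl:room}
We can arrange that all surpluses are nonnegative, each $e\in S$ has colour $b_e$, and $\Room(b_e)\ge n$.
\end{claim}

\begin{proof}
A move lowers $\Room(b_e)$ by at most one, since the colour gains $e$ and loses at most one for each end of $e$. If some orbit is not poor, then at least $m$ colours have $\Room\ge n+1$, and we choose the $b_e$ among them. If at least $s$ edges inside $V_0$ are not in $S$, set $|S|$ of them aside and choose the $b_e$ to avoid their colours. After the moves, give each $b_e$ one of these edges.

Suppose that neither case applies. There are $O(sn)$ minor edges. By Claim~\ref{cl:orbits}, an orbit $\{P,V_0\}$ has $|P|<m$, and an orbit $\{P\}$ has $|P|\le n+2m$. Since $e(G)=n^2$, there must be two orbits $\{P_1\}$ and $\{P_2\}$. Call a colour \emph{typical} if it does not occur on $S$ and both $k_{P_1}$ and $k_{P_2}$ are odd there. All but $O(m)$ colours are typical, and typical colours are fresh.

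For typical $a,b$, every $ab$-chain has an even number of ends in each $P_i$. Otherwise swapping it would raise a surplus and lower none. Hence each vertex of $X$ has an edge to $P_i$ in every typical colour or in none. Let $W_i$ consist of $P_i$ and the vertices of the first kind. The sets $W_1,W_2$ are disjoint, and no edge of a typical colour leaves either of them. It follows that $|W_i|$ is odd and that $O(ms)$ edges leave $W_i$.

If $|W_i|\le n-1$, then $h(P_i)\ge2|P_i|-O(ms)>n+2m$, which is impossible. So the numbers $\nu_i=(|W_i|-1)/2$ satisfy $\nu_1+\nu_2\ge n-1$.

Choose the $b_e$ typical. After the move, the minor edges of colour $b_e$ inside $W_i$ and $\room_{\{P_i\}}(b_e)$ still add up to $\nu_i$. If $e$ lies inside $W_1$ or $W_2$, then $\Room(b_e)$ is therefore unchanged. Otherwise $\Room(b_e)\ge\nu_1+\nu_2+1\ge n$.
\end{proof}

Now colour the main edges feasibly, giving each $b_e$ exactly $\room_O(b_e)$ edges of each orbit $O=\{P,P^*\}$. This is possible because $\sigma_O\ge0$ and $e_O\ge s|P|$. Every colour on $S$ then has at least $n$ edges.

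While some colour $a$ has more than $n$ edges, some colour $b$ has fewer than $n$, and $b$ does not occur on $S$. Then \eqref{eq:kempe} offers at least two sets, and we exchange colours on one that avoids $S$. This process ends with a plan that is injective on $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:howell}]
We begin with necessity. The $N/2$ edges of a factor lie in distinct factors of an orthogonal factorisation, so $d\ge N/2$. If $|V_1|=N/2$, then every factor has equally many edges inside $V_1$ and inside its complement $V_2$. So an edge inside $V_1$ shares its factor with an edge inside $V_2$ in each factorisation, and these $r$ edges are distinct. Thus $e(V_1)=e(V_2)$ is either $0$ or at least $r$.

For sufficiency put $n=d$, add $n(n-N/2)$ isolated edges, and apply Lemma~\ref{lem:reduce}. A feasible colouring of $G$ has exactly $N/2$ edges of each colour, and so extends to a plan. We may therefore ignore the isolated edges.

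If there is one block, put $V_1=V(G)$ and $V_2=\emptyset$, and call no edge odd. Otherwise, by \eqref{eq:two}, there are two blocks, and we extend them to a partition $V(G)=V_1\cup V_2$. If $*$ fixes the blocks, the \emph{odd} edges are those between $V_1$ and $V_2$. If $*$ exchanges them, the odd edges are those inside $V_1$ or $V_2$. Place each vertex of $X$ so that it lies in at most $0.51n$ odd edges. There are at most $sn$ odd edges in total.

It suffices to colour $S$ and the odd edges, properly at $X$, with $O(s)$ edges of each colour, and as (P3) requires on $S$, so that every colour is \emph{balanced} in the following sense.
\begin{itemize}
\item If $*$ fixes the blocks, its number of odd edges has the parity of $|V_1|$, and hence of $|V_2|$.
\item If $*$ exchanges them, it has exactly $k=(|V_1|-|V_2|)/2$ more edges inside $V_1$ than inside $V_2$.
\end{itemize}
Indeed, we can then give the remaining edges at each vertex of $X$ the colours missing there. Only main edges are left. The remaining capacities of the blocks in each colour are nonnegative. They are even in the first case and equal in the second. By regularity, the main edges fill them exactly.

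If there is one block, give the edges of $S$ distinct colours. Two cases remain, and we write $n'=n-|S|$.

\smallskip\noindent\emph{Two fixed blocks.}
Let $|V_1|\le|V_2|$, so that $0.98n\le|V_1|\le n$. There are at least $|V_1|(n+1-|V_1|)\ge n$ odd edges. Moreover, at least $0.9n$ of them avoid any given $x\in X$. If $|V_1|<n$, this holds because there are at least $1.96n$ in total. If $|V_1|=|V_2|=n$, it holds because every vertex on the side of $x$ lies in an odd edge.

Give each $e\in S$ its own colour. If that colour is not balanced, add to it one unused odd edge outside $S$ that shares no vertex of $X$ with $e$. Each of these colours has at most one odd edge. So the number $t$ of uncoloured odd edges satisfies $t\ge n'$ and $t\equiv n'|V_1|\pmod 2$. Write $t=\ell n'+2j$ with $\ell\ge0$, $\ell\equiv|V_1|\pmod2$ and $0\le j<n'$. We shall give $\ell+2$ edges to each of $j$ unused colours, and $\ell$ edges to each of the others.

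Group the uncoloured odd edges by their end in $X$, each edge with no such end forming its own group. The largest group has size $g\le0.51n$, and $t\ge g+0.8n$. The edges of a group need distinct colours. By the Gale--Ryser theorem this is possible if, for every $i$, the $i$ largest groups have total size at most $j\min\{i,\ell+2\}+(n'-j)\min\{i,\ell\}$.

This is clear unless $i=\ell+1$, when it suffices that $(\ell+1)g\le(t+\ell n')/2$. For $\ell\le1$ this follows from $t\ge g+0.8n$ and $g\le0.51n$. For $\ell\ge2$ it follows from $0.51(\ell+1)n\le\ell n'$.

\smallskip\noindent\emph{Two exchanged blocks.}
Assume that $k\ge0$. By regularity $e(V_1)-e(V_2)=kn$, and in particular $k\le s$.

Suppose first that $t=e(V_1)<n/10$. Then $k=0$, so by hypothesis $t=0$ or $t\ge r$. Index the edges inside $V_1$ and $V_2$ as $e_j$ and $f_j$, with $j$ taken modulo $t$. In the $i$th plan give $e_j$ and $f_{j+i}$ colour $j$, and give the other edges of $S$ distinct new colours. These colourings are balanced and satisfy the conditions of (P3) on $S$.

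Now suppose that $e(V_1)\ge n/10$. Give each $e\in S$ its own colour, and add to that colour $k+1-|e\cap V_1|$ unused edges inside $V_1$. If this number is $-1$, add one edge inside $V_2$ instead. We choose these edges greedily outside $S$, so that no two edges of the colour meet in $X$. At each choice inside $V_1$, at most $k$ vertices of $X\cap V_1$ are blocked. So at most $0.51kn+(k+2)s<\max\{kn,n/10\}$ edges are excluded, and a choice exists.

There remain exactly $kn'$ more uncoloured edges inside $V_1$ than inside $V_2$. List those inside each $V_i$ so that the edges at any vertex of $X$ are consecutive. Colour both lists cyclically with the $n'$ unused colours, starting from the same colour. The result is proper at $X$, and every colour is balanced. This completes the proof.
\end{proof}

\end{document}
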